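# Parameter-Robust Preconditioners for Four-Field Thermo-Poroelasticity: Sharp Decoupling Bounds and Heterogeneous Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study preconditioners for the four-field formulation of linear thermo-poroelasticity. The existing theory assumes constant coefficients, and it either inverts a coupled three-field block or restricts the storage coefficients. We prove matching upper and lower bounds for preconditioners that decouple pressure and temperature by a constant change of variables. For constant coefficients, two scalar diffusion solves and a rank-one correction give robustness over the whole parameter range. For layered media, no sum of scalar solves is robust. We then construct, for Taylor–Hood elements, a preconditioner that is robust under arbitrary jumps in every coefficient except the shear modulus. After a single setup phase, it can be applied to $n$ unknowns in $O(n\log^3 n)$ expected operations, independently of those jumps.

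**Key words.** thermo-poroelasticity, parameter-robust preconditioners, lower bounds, high-contrast coefficients

**MSC codes.** 65M60, 65F08, 65F10

## 1. Introduction

Thermo-poroelasticity describes the transport of fluid and heat through a deformable porous solid. Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded connected Lipschitz polytope. The linear quasi-static model [7, 8] asks for a displacement $\boldsymbol u$, a pressure $p$ and a temperature $T$ such that

$$
\begin{aligned}
-\nabla\cdot\big(2\mu\boldsymbol\varepsilon(\boldsymbol u)+(\lambda\nabla\cdot\boldsymbol u-\alpha p-\beta T)\boldsymbol I\big)&=\boldsymbol f,\\
\partial_t(c_0p-b_0T+\alpha\nabla\cdot\boldsymbol u)-\nabla\cdot(\boldsymbol K\nabla p)&=g_p,\\
\partial_t(a_0T-b_0p+\beta\nabla\cdot\boldsymbol u)-\nabla\cdot(\boldsymbol\Theta\nabla T)&=g_T
\end{aligned}\tag{1.1}
$$

in $\Omega\times(0,t_f)$. Initial data are given, and $\boldsymbol u$, $p$, $T$ vanish on $\partial\Omega$. Here $\boldsymbol\varepsilon$ is the symmetric gradient, $\mu,\lambda$ are the Lamé coefficients, $\alpha,\beta$ are coupling coefficients, and $a_0,b_0,c_0$ are storage coefficients. The tensors $\boldsymbol K$ and $\boldsymbol\Theta$ are the hydraulic and thermal conductivities.

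Operator preconditioning [17] has produced robust methods for Biot's model [6, 15] and for multiple-network poroelasticity [12, 19]; a recent contribution is [21]. For thermo-poroelasticity, splitting schemes are studied in [5, 7], and degenerate storage matrices are treated in [14] under an effective storage condition. Multilevel methods for coupled reaction–diffusion systems are analyzed in [16].

Our starting point is the work of Cai, Kuchta, Li, Li and Mardal [8], who analyze two preconditioners for constant coefficients. The first, $\mathcal B_1$, contains a coupled three-field block, whose multigrid approximation they examine only numerically. The second, $\mathcal B_2$, is block diagonal and is analyzed under the extra hypothesis

$$
c_0-b_0\ge\alpha^2/\lambda,\qquad a_0-b_0\ge\beta^2/\lambda. \tag{1.2}
$$

Discontinuous coefficients appear only in their experiments. The closest decoupling result is that of Piersanti, Lee, Thompson, Mardal and Rognes [19], who diagonalize the multiple-network system by congruence. They work with constant coefficients, a traction boundary of positive measure, and $\mu\lesssim\lambda$.

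This paper removes (1.2) and the assumption of constant coefficients. Let $\gamma$ be the Stokes inf-sup constant. We prove the following.

1. **Matching bounds for decoupling.** With each constant change of the variables $(p,T)$ we associate an explicit number $\omega\in[1,\infty]$. If $\lambda\ge2\min\mu$, a preconditioner that is block diagonal in the new variables, plus a rank-one term, has condition number at most $16\omega/\gamma^2$ (Theorem 3.3). No such preconditioner has a uniform bound below $\omega$, even with a correction of any fixed rank (Theorem 3.6).
2. **An obstruction.** In layered media of contrast $R$, every sum of scalar solves can be forced to have condition number at least $R/4$ (Theorem 3.7).
3. **The whole parameter range.** For the elements of [8], we construct a preconditioner that is robust for all $\lambda>0$, all positive semidefinite storage matrices, and arbitrary jumps in all coefficients except $\mu$ (Theorem 4.2). It needs two scalar diffusion solves when the coefficients are constant, and it has nearly linear cost in general (Theorem 4.4).

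Section 2 states the discrete system. Section 3 contains the upper and lower bounds, and Section 4 constructs the general preconditioner. Section 5 evaluates $\omega$ in examples. The results are theoretical, and no numerical experiments are reported.

## 2. Parameter-dependent systems

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ inner product and norm, and $\bar\xi$ for the mean of $\xi$. A symmetric operator $M$ is identified with its quadratic form $M[x]=\langle Mx,x\rangle$, and inequalities between operators refer to these forms. If $M$ is symmetric positive definite (SPD), then $M^{-1}[f]=\sup_x f(x)^2/M[x]$. The operator $w\otimes w$ maps $f$ to $f(w)w$.

Set

$$
z=\begin{pmatrix}p\\T\end{pmatrix},\quad
\mathsf a=\begin{pmatrix}\alpha\\ \beta\end{pmatrix},\quad
\mathsf S=\begin{pmatrix}c_0&-b_0\\-b_0&a_0\end{pmatrix},\quad
\mathsf m=\mathsf S+\lambda^{-1}\mathsf a\mathsf a^{\top}.
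$$

All coefficients are bounded measurable functions of $x$, subject to the following assumptions.

**(A1)** $\boldsymbol K$ and $\boldsymbol\Theta$ are symmetric and uniformly positive definite.

**(A2)** $\operatorname{ess\,inf}\lambda>0$ and $\operatorname{ess\,inf}2\mu=1$.

**(A3)** $\mathsf S$ is positive semidefinite almost everywhere.

The condition on $\mu$ is a normalization, obtained by rescaling $\boldsymbol u$ and the equations. Assumption (A3) is weaker than the condition $a_0,c_0\ge b_0\ge0$ of [8].

Introduce the pseudo-total pressure $\xi=-\lambda\nabla\cdot\boldsymbol u+\mathsf a\cdot z$ and apply the backward Euler method with step $\Delta t$. Take finite-dimensional spaces $\boldsymbol V_h\subset H_0^1(\Omega)^d$, $Q_h\subset L^2(\Omega)$ and $W_h\subset H_0^1(\Omega)$ with $1\in Q_h$. Write $y=(\xi,z)\in Y_h=Q_h\times W_h^2$. Each time step requires a solve with

$$
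\mathcal A=\begin{bmatrix}A&B^*\\B&-C\end{bmatrix}\quad\text{on }\boldsymbol V_h\times Y_h,
$$

where $A[\boldsymbol u]=\int_\Omega2\mu|\boldsymbol\varepsilon(\boldsymbol u)|^2$, $\langle B\boldsymbol u,y\rangle=-(\nabla\cdot\boldsymbol u,\xi)$, and

$$
C[\xi,z]=\int_\Omega\lambda^{-1}(\xi-\mathsf a\cdot z)^2+z^\top\mathsf Sz+\Delta t\,\big(\nabla p^\top\boldsymbol K\nabla p+\nabla T^\top\boldsymbol\Theta\nabla T\big).
$$

Both $A$ and $C$ are SPD. Let $G=BA^{-1}B^*$. We assume that, for some $\gamma>0$,

$$
\gamma^2\|\xi-\bar\xi\|^2\le G[\xi,z]=\sup_{\boldsymbol v\in\boldsymbol V_h}\frac{(\nabla\cdot\boldsymbol v,\xi)^2}{A[\boldsymbol v]}\le\|\xi-\bar\xi\|^2. \tag{2.1}
$$

The upper bound always holds, because $\nabla\cdot\boldsymbol v$ has mean zero and $\|\nabla\cdot\boldsymbol v\|\le\|\boldsymbol\varepsilon(\boldsymbol v)\|$ on $H_0^1(\Omega)^d$. For a stable Stokes pair, $\gamma$ depends only on the stability constant and on $\mu_{\max}/\mu_{\min}$.

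## 3. Preconditioners and parameter-robust stability

A preconditioner is an SPD operator $\mathcal P$ from the dual of $\boldsymbol V_h\times Y_h$ to that space. The condition number $\kappa(\mathcal P\mathcal A)$ is the ratio of the largest to the smallest modulus of the eigenvalues of $\mathcal P\mathcal A$. If $c_1\mathcal P\le\widetilde{\mathcal P}\le c_2\mathcal P$, then

$$
\kappa(\widetilde{\mathcal P}\mathcal A)\le(c_2/c_1)\,\kappa(\mathcal P\mathcal A). \tag{3.1}
$$

Every inverse below may therefore be replaced by a spectrally equivalent operator.

Define

$$
N[\xi,z]=\|\xi-\bar\xi\|^2+C[\xi,z],\qquad N_+[\xi,z]=\|\xi\|^2+C[\xi,z].
$$

The operator $\mathcal B_1$ of [8] is $\operatorname{diag}(A,N)$. Our first lemma uses a standard eigenvalue argument; see [20]. Put $\varphi=(1+\sqrt5)/2$.

**Lemma 3.1** (spectrum). *If $\sigma N^{-1}\le H\le N^{-1}$ with $\sigma>0$, and $\mathcal P=\operatorname{diag}(A^{-1},H)$, then the eigenvalues of $\mathcal P\mathcal A$ lie in $[-1,-\sigma\gamma^2/\varphi]\cup[1,\varphi]$. In particular, $\kappa(\mathcal P\mathcal A)\le\varphi^2/(\sigma\gamma^2)$.*

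*Proof.* Let $(\boldsymbol u,y)$ be an eigenvector with eigenvalue $\nu\ne1$. Then $\boldsymbol u=(\nu-1)^{-1}A^{-1}B^*y$, so $y\neq0$. Normalize $H^{-1}[y]=1$ and set $g=G[y]\ge0$, $c=C[y]>0$. The second block equation and (2.1) give

$$
g=(\nu-1)(\nu+c),\qquad \sigma\gamma^2\le g+c\le1.
$$

This excludes $0\le\nu<1$. If $\nu>1$, then $\nu(\nu-1)\le1$, so $\nu\le\varphi$. If $\nu=-t<0$, then $t=c+g/(1+t)\le1$ and $t(1+t)\ge\sigma\gamma^2$. Either $t>1/\varphi$ or $1+t\le\varphi$, and in both cases $t\ge\sigma\gamma^2/\varphi$. ∎

The mean of $\xi$ is handled by the Sherman–Morrison formula, as in [8]. To obtain bounds for inexact solvers, we build the correction from $N_+$ itself and add it to an arbitrary approximation of $N_+^{-1}$. Set

$$
\ell(\xi,z)=|\Omega|^{1/2}\bar\xi,\qquad w=N_+^{-1}\ell,\qquad\eta=1-\ell(w).
$$

**Lemma 3.2** (mean value). *We have $\eta=\min_{y\ne0}N[y]/N_+[y]\in(0,1)$. If $\sigma N_+^{-1}\le H\le N_+^{-1}$, then*

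$$
\sigma N^{-1}\le H+\eta^{-1}w\otimes w\le N^{-1}.
$$

*If moreover $N_+[\tilde w-w]\le\eta$ and $\tilde\eta=1-2\ell(\tilde w)+N_+[\tilde w]$, then*

$$
\tfrac\sigma4N^{-1}\le H+\tilde\eta^{-1}\tilde w\otimes\tilde w\le3N^{-1}.
$$

*Proof.* We have $N[y]=N_+[y]-\ell(y)^2$. Also $\ell(y)^2\le\ell(w)N_+[y]$, with equality at $y=w$. This gives the formula for $\eta$, which is positive because $N\ge C$. The first estimate follows from $N^{-1}=N_+^{-1}+\eta^{-1}w\otimes w$.

Next, $\tilde\eta=\eta+N_+[\tilde w-w]\in[\eta,2\eta]$, and $|f(w)-f(\tilde w)|^2\le\eta N_+^{-1}[f]$ for every functional $f$. Hence

$$
\frac{f(w)^2}{\eta}\le4\frac{f(\tilde w)^2}{\tilde\eta}+2N_+^{-1}[f],\qquad
\frac{f(\tilde w)^2}{\tilde\eta}\le2\frac{f(w)^2}{\eta}+2N_+^{-1}[f].
$$

Adding $N_+^{-1}[f]$ to both inequalities gives the second estimate. ∎

The vector $w$ does not depend on the right-hand side and is computed once.

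### 3.1. A block diagonal preconditioner after a change of variables

Fix a basis $e_1,e_2$ of $\mathbb R^2$ and write $z=z_1e_1+z_2e_2$. The *local matrices* at $x$ are $\mathsf m(x)$ and

$$
\mathsf k(x,\zeta)=\operatorname{diag}\big(\zeta^\top\boldsymbol K(x)\zeta,\ \zeta^\top\boldsymbol\Theta(x)\zeta\big),\qquad\zeta\in\mathbb R^d.
$$

Let $\rho\in[0,1]$ be the least number such that, for almost every $x$, every local matrix $\mathsf X$ satisfies

$$
|e_1^\top\mathsf Xe_2|\le\rho\,(e_1^\top\mathsf Xe_1)^{1/2}(e_2^\top\mathsf Xe_2)^{1/2}. \tag{3.2}
$$

Define

$$
\omega=\frac{1+\rho}{1-\rho}\in[1,\infty].
$$

This number depends only on the coefficients and the basis.

Let $F[z]=C[0,z]$ and $F_i[q]=F[qe_i]$. Thus $F_i$ is the scalar reaction–diffusion operator

$$
F_i[q]=\int_\Omega(e_i^\top\mathsf me_i)\,q^2+\Delta t\,\nabla q^\top\big(e_{i1}^2\boldsymbol K+e_{i2}^2\boldsymbol\Theta\big)\nabla q .
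$$

With $M[\xi]=\int_\Omega(1+\lambda^{-1})\xi^2$, put $D[\xi,z]=M[\xi]+F_1[z_1]+F_2[z_2]$.

**Theorem 3.3** (upper bound). *Assume (A1)–(A3), $\lambda\ge\lambda_0>0$ and $\omega<\infty$. Let $\delta=(1+\lambda_0)^{-1/2}$ and*

$$
\mathcal P_1=\operatorname{diag}\Big(A^{-1},\ \frac{D^{-1}}{(1+\delta)(1+\rho)}+\eta^{-1}w\otimes w\Big).
$$

*Then*

$$
\kappa(\mathcal P_1\mathcal A)\le\varphi^2\,\frac{1+\delta}{1-\delta}\,\frac{\omega}{\gamma^2}.
$$

*For $\lambda_0=1$ this is less than $16\omega/\gamma^2$.*

*Proof.* We have $N_+[\xi,z]=M[\xi]+F[z]-2\int_\Omega\lambda^{-1}\xi\,\mathsf a\cdot z$. Pointwise,

$$
2\lambda^{-1}|\xi\,\mathsf a\cdot z|\le(1+\lambda)^{-1/2}\big((1+\lambda^{-1})\xi^2+\lambda^{-1}(\mathsf a\cdot z)^2\big).
$$

Therefore $|N_+-M-F|\le\delta(M+F)$.

At a given $x$, choose a basis $\zeta_1,\dots,\zeta_d$ that is orthogonal for both $\boldsymbol K(x)$ and $\boldsymbol\Theta(x)$. Write $\nabla z_i=\sum_js_{ij}\zeta_j$ and $v_j=s_{1j}e_1+s_{2j}e_2$. The integrand of $F[z]$ is

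$$
z^\top\mathsf mz+\Delta t\sum_jv_j^\top\mathsf k(x,\zeta_j)v_j .
$$

Applying (3.2) to each term gives $|F-F_1-F_2|\le\rho(F_1+F_2)$. Consequently

$$
(1-\delta)(1-\rho)D\le N_+\le(1+\delta)(1+\rho)D .
$$

Apply Lemmas 3.2 and 3.1 with $\sigma^{-1}=\omega(1+\delta)/(1-\delta)$. For $\lambda_0=1$, the constant is $\varphi^2(3+2\sqrt2)<16$. ∎

The next choice of basis is the congruence transformation of [19].

**Corollary 3.4.** *Let the coefficients be constant, with $\boldsymbol K=K\boldsymbol I$, $\boldsymbol\Theta=\theta\boldsymbol I$ and $\lambda\ge1$. If the basis is orthogonal for both $\operatorname{diag}(K,\theta)$ and $\mathsf m$, then $\kappa(\mathcal P_1\mathcal A)\le16/\gamma^2$.*

*Proof.* Such a basis exists because $\operatorname{diag}(K,\theta)$ is SPD, and it has $\rho=0$. ∎

### 3.2. Lower bounds

We say that $\mathcal P$ has *flow block $H$ up to rank $r$* if $\mathcal P-\operatorname{diag}(\mathcal P',H)$ has rank at most $r$. Here $\mathcal P'$ is any SPD operator for $(\boldsymbol u,\xi)$, and $H$ is an SPD operator for $z$. The preconditioner $\mathcal P_1$ has this form with $r=1$.

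Let $\nu_-$ and $\nu_+$ be the extreme moduli of the eigenvalues of $\mathcal P\mathcal A$. Set $\Sigma[z]=\min_{\xi\in Q_h}(C+G)[\xi,z]$. Taking $\xi=0$ shows that $\Sigma\le F$.

**Lemma 3.5.** *Let $\mathcal P$ have flow block $H$ up to rank $r$. Each of the four inequalities*

$$
\nu_-H^{-1}\le F,\qquad F\le\nu_+H^{-1},\qquad \nu_-F^{-1}\le H,\qquad H\le\nu_+F^{-1}
$$

*holds on some subspace of codimension at most $r$. If $r=0$, then $F\le\kappa(\mathcal P\mathcal A)\,\Sigma$.*

*Proof.* For all vectors $x$ and functionals $g$,

$$
|\mathcal A[x]|\le\nu_+\mathcal P^{-1}[x],\qquad \nu_-|\mathcal A^{-1}[g]|\le\mathcal P[g].
$$

Take $x=(0,0,z)$ and $g=(0,0,f)$. Then $\mathcal A[x]=-F[z]$, and block elimination gives $\mathcal A^{-1}[g]=-\Sigma^{-1}[f]$.

The operator $\mathcal P^{-1}$ differs from $\operatorname{diag}(\mathcal P',H)^{-1}$ by rank at most $r$. Hence each of

$$
F\le\nu_+H^{-1},\qquad H\ge\nu_-\Sigma^{-1}\ge\nu_-F^{-1}
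$$

holds on a subspace of codimension at most $r$. By the min-max principle, at most $r$ eigenvalues of $HF$ exceed $\nu_+$, and at most $r$ lie below $\nu_-$. The other two inequalities follow by expansion in eigenvectors of $HF$. For $r=0$ we obtain $\nu_-\Sigma^{-1}\le H\le\nu_+F^{-1}$, which is the last claim. ∎

For the rest of this section, assume that every function in $H_0^1(\Omega)$ is a limit of functions in $W_h$ as $h\to0$. The reflection used in the next proof is classical in the theory of optimal block scaling [10].

**Theorem 3.6** (matching lower bound). *Fix coefficients satisfying (A1)–(A3), a basis $e_1,e_2$, an integer $r\ge0$ and a number $t<\omega$. Let $\Delta t$ be sufficiently small, and then let $h$ be sufficiently small. If $\mathcal P$ has, up to rank $r$, a flow block that is block diagonal in $(z_1,z_2)$, then $\kappa(\mathcal P\mathcal A)>t$.*

*Proof.* Define $J$ by $Je_1=e_1$ and $Je_2=-e_2$. Condition (3.2) with $\rho<1$ is equivalent to

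$$
(Jv)^\top\mathsf X(Jv)\le\frac{1+\rho}{1-\rho}\,v^\top\mathsf Xv\qquad\text{for all }v\in\mathbb R^2 .
$$

By continuity, it suffices to test countably many $v$ and $\zeta$. Since $t<\omega$, there are therefore a vector $v$ and a field $\mathsf X=\mathsf m$ or $\mathsf X=\mathsf k(\cdot,\zeta)$ such that

$$
q:=(Jv)^\top\mathsf X(Jv)-t\,v^\top\mathsf Xv
$$

is positive on a set of positive measure. Concentrating at Lebesgue points of $q$, choose $\phi_0,\dots,\phi_{2r}\in C_c^\infty(\Omega)$ with disjoint supports and $\int q\phi_j^2>0$.

If $\mathsf X=\mathsf m$, put $z^j=\phi_jv$. Then

$$
F[Jz^j]-tF[z^j]=\int q\phi_j^2+O(\Delta t).
$$

If $\mathsf X=\mathsf k(\cdot,\zeta)$, put $z^j=\phi_j\cos(k\zeta\cdot x)\,v$. By the Riemann–Lebesgue lemma,

$$
k^{-2}\big(F[Jz^j]-tF[z^j]\big)\to\frac{\Delta t}2\int q\phi_j^2\qquad(k\to\infty).
$$

In either case, for small $\Delta t$, we obtain a space of dimension $2r+1$ on which $F[Jz]>tF[z]$ for $z\ne0$. By approximation, $W_h^2$ contains such a space when $h$ is small.

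By Lemma 3.5, this space contains some $z\ne0$ with $\nu_-H^{-1}[z]\le F[z]$ and $F[Jz]\le\nu_+H^{-1}[Jz]$. Since $H$ is block diagonal, $H^{-1}[Jz]=H^{-1}[z]$. Thus $tF[z]<F[Jz]\le(\nu_+/\nu_-)F[z]$. ∎

For $\lambda\ge1$ and any fixed $r\ge1$, the best bound that this class can achieve uniformly in $h$ and $\Delta t$ therefore lies between $\omega$ and $16\omega/\gamma^2$.

One might hope to do better by adding scalar solves in more than two directions. This means using

$$
H[(f,g)]=\sum_kH_k[\,s_kf+t_kg\,], \tag{3.3}
$$

where $f,g\in W_h^*$, the $s_k,t_k$ are real numbers, and the $H_k$ are arbitrary symmetric operators. The next theorem shows that this also fails. Its proof uses the symmetry of the off-diagonal block of (3.3), an idea related to Peres's partial transposition test [18].

**Theorem 3.7** (no sum of scalar solves is robust). *Let $R\ge1$ and $r\ge0$. Take $2\mu=\lambda=\alpha=\beta=1$ and $\mathsf S=0$. There are a time step and a layered partition $\Omega=\Omega_1\cup\Omega_2$, with*

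$$
(\boldsymbol K,\boldsymbol\Theta)=(R\boldsymbol I,\boldsymbol I)\ \text{ in }\Omega_1,\qquad(\boldsymbol K,\boldsymbol\Theta)=(\boldsymbol I,R\boldsymbol I)\ \text{ in }\Omega_2,
$$

*for which the following holds. For all small $h$, every $\mathcal P$ that has a flow block of the form (3.3) up to rank $r$ satisfies $\kappa(\mathcal P\mathcal A)\ge R/4$.*

*Proof.* Let $\nabla'$ be the gradient in $x_2,\dots,x_d$. Take $3r+1$ disjointly supported functions in $C_c^\infty(\Omega)$ that oscillate rapidly in $x_1$. They span a space $\Phi$ on which

$$
(R+1)\|\nabla'\phi\|^2\le\|\psi\|^2,\qquad\text{where }\psi=\partial_1\phi .
$$

Fix $\Delta t$ so small that $\|\partial_1\psi\|^2\le\|\psi\|^2/(R\Delta t)$ on $\Phi$. Let $\Omega_1$ and $\Omega_2$ consist of alternating layers of thickness $\tau$, normal to the $x_1$-axis. For $\phi\in\Phi$, define $f_i(q)=\int_{\Omega_i}\psi\,\partial_1q$.

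Here $F[z]=\|p+T\|^2+\Delta t\int(\nabla p^\top\boldsymbol K\nabla p+\nabla T^\top\boldsymbol\Theta\nabla T)$. Integration by parts gives

$$
f_2(p)+f_1(T)=-(\partial_1\psi,p+T)-f_1(p)-f_2(T).
$$

The Cauchy–Schwarz inequality therefore yields

$$
F^{-1}[(f_1,-f_2)]\le\frac{\|\psi\|^2}{R\Delta t},\qquad
F^{-1}[(f_2,f_1)]\le\|\partial_1\psi\|^2+\frac{\|\psi\|^2}{R\Delta t}\le\frac{2\|\psi\|^2}{R\Delta t}. \tag{3.4}
$$

Next let $s(x_1)$ be a sawtooth function with $|s|\le\tau$, slope $1$ in $\Omega_1$ and slope $-1$ in $\Omega_2$. Take $p=\phi-s\psi$ and $T=-\phi-s\psi$. Up to errors $O(\tau)$,

$$
p+T=0,\qquad\partial_1p=2\psi\,1_{\Omega_2},\qquad\partial_1T=-2\psi\,1_{\Omega_1},\qquad\nabla'p=-\nabla'T=\nabla'\phi .
$$

Uniformly for $\phi\in\Phi$ with $\|\psi\|=1$, it follows that

$$
f_2(p)-f_1(T)=2+O(\tau),\qquad F[z]\le5\Delta t+O(\tau).
$$

Choose $\tau$ small. For small $h$, we can then approximate these test functions in $W_h^2$, uniformly over the unit sphere of $\Phi$. Since $4/5>3/4$, this gives

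$$
F^{-1}[(f_2,-f_1)]\ge\frac{3\|\psi\|^2}{4\Delta t}\qquad(\phi\in\Phi). \tag{3.5}
$$

Expanding (3.3) shows that

$$
H[(f_1,f_2)]+H[(f_2,-f_1)]=H[(f_2,f_1)]+H[(f_1,-f_2)].
$$

The functionals depend linearly on $\phi$, and $\dim\Phi=3r+1$. By Lemma 3.5, there is thus a nonzero $\phi$ for which $H\ge\nu_-F^{-1}$ holds at $(f_2,-f_1)$, while $H\le\nu_+F^{-1}$ holds at both functionals on the right. Drop the nonnegative first term and use (3.4) and (3.5). We obtain $\frac34\nu_-\le3\nu_+/R$. ∎

**Remark 3.8** (the rank-one term is necessary). Let $\mathsf S=0$ and $\lambda=\alpha=1$. Take $z=(p,0)$ with $p\in W_h$ close to $1$ in $L^2(\Omega)$. Since $G[1,z]=0$, we have $\Sigma[z]\le\|1-p\|^2+O(\Delta t)$, whereas $F[z]\ge\|p\|^2$. By Lemma 3.5, no preconditioner with $r=0$ is robust, whatever its flow block.

## 4. Discretization and construction of preconditioners

We now treat small $\lambda$, as well as the media that cannot be decoupled. Let $\mathcal T_h$ be a conforming shape-regular simplicial mesh, not necessarily quasi-uniform. As in [8], $\boldsymbol V_h$ and $W_h$ consist of continuous piecewise quadratics, and $Q_h$ of continuous piecewise linears. We add one assumption.

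**(A4)** The coefficients are constant on each element $E$. The spectral condition numbers of $\boldsymbol K_E$ and $\boldsymbol\Theta_E$ are at most $\Lambda$.

The jumps between elements are not restricted. The constants in $\simeq$ and $\lesssim$ depend only on $d$, $\Lambda$ and the shape regularity.

We use the hierarchical basis [2], which consists of the hat functions $\psi_i$ and the edge bubbles $\psi_i\psi_j$. From now on, subscripts on $\xi$ and $z$ denote coefficients in this basis:

$$
\xi=\sum_i\xi_i\psi_i,\qquad z=\sum_iz_i\psi_i+\sum_{ij}z_{ij}\psi_i\psi_j .
$$

The vectors $z_i,z_{ij}\in\mathbb R^2$ vanish at boundary vertices and on boundary edges. Define

$$
d_i=\sum_{E\ni i}|E|(1+\lambda_E^{-1}),\qquad
\mathsf t_i=d_i^{-1}\sum_{E\ni i}|E|\lambda_E^{-1}\mathsf a_E,\qquad
\mathsf m_i=\sum_{E\ni i}|E|\mathsf m_E-d_i\mathsf t_i\mathsf t_i^\top,
$$

$$
\mathsf k_{ij}=\Delta t\sum_{E\supset ij}\frac{|E|}{h_E^{2}}\operatorname{diag}\big(|\boldsymbol K_E|,|\boldsymbol\Theta_E|\big),\qquad
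\mathsf d_{ij}=\mathsf k_{ij}+\sum_{E\supset ij}|E|\mathsf m_E .
$$

Here $h_E$ is the diameter of $E$, and $|\boldsymbol K_E|$ is the spectral norm. Finally, set

$$
L[z]=\sum_iz_i^\top\mathsf m_iz_i+\sum_{ij}(z_i-z_j)^\top\mathsf k_{ij}(z_i-z_j),
$$

$$
\widehat N[\xi,z]=\sum_id_i(\xi_i-\mathsf t_i\cdot z_i)^2+\sum_{ij}z_{ij}^\top\mathsf d_{ij}z_{ij}+L[z].
$$

We regard $L$ as a matrix acting on the values of $p$ and $T$ at interior vertices.

**Lemma 4.1.** *Under (A1)–(A4), each $\mathsf m_i$ is positive semidefinite, and $N_+\simeq\widehat N$.*

*Proof.* For a quadratic polynomial $v$ on $E$, equivalence of norms on the reference element gives

$$
\|v\|_E^2\simeq|E|\Big(\sum_{i\in E}v_i^2+\sum_{ij\subset E}v_{ij}^2\Big),\qquad
\|\nabla v\|_E^2\simeq\frac{|E|}{h_E^2}\sum_{ij\subset E}\big((v_i-v_j)^2+v_{ij}^2\big). \tag{4.1}
$$

Apply the first relation to $\xi$, to $\xi-\mathsf a_E\cdot z$, and to the components of $\mathsf S_E^{1/2}z$. The edge coefficients of $\xi-\mathsf a_E\cdot z$ are $-\mathsf a_E\cdot z_{ij}$, because $\xi$ is linear. Apply the second relation to $p$ and $T$.

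After summation over $E$, the edge terms are exactly those of $\widehat N$. The remaining terms at vertex $i$ are

$$
\sum_{E\ni i}|E|\Big(\xi_i^2+\lambda_E^{-1}(\xi_i-\mathsf a_E\cdot z_i)^2+z_i^\top\mathsf S_Ez_i\Big)
=d_i(\xi_i-\mathsf t_i\cdot z_i)^2+z_i^\top\mathsf m_iz_i .
$$

The left side is nonnegative for all $\xi_i\in\mathbb R$ and $z_i\in\mathbb R^2$, so $\mathsf m_i\ge0$. ∎

The *comparison matrix* $\check X$ of a symmetric matrix $X$ with positive diagonal has the same diagonal and the off-diagonal entries $-|X_{ij}|$. If $\check X$ is positive definite, $X$ is called an H-matrix; see [3].

**Theorem 4.2** (all parameter values). *Assume (A1)–(A4), and let*

$$
\mathcal P_2=\operatorname{diag}\big(A^{-1},\ \widehat N^{-1}+\eta^{-1}w\otimes w\big).
$$

*Then $\kappa(\mathcal P_2\mathcal A)\lesssim\gamma^{-2}$. Applying $\widehat N^{-1}$ requires local operations and one solve with $L$. Moreover:*

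*(a) $L$ is an H-matrix.*

*(b) If the coefficients are constant, with $\boldsymbol K=K\boldsymbol I$ and $\boldsymbol\Theta=\theta\boldsymbol I$, then $L$ splits into two scalar reaction–diffusion problems with linear elements. This holds for every $\lambda>0$.*

*Proof.* The bound follows from Lemmas 4.1, 3.2 and 3.1, together with (3.1). After the local substitution $\xi_i'=\xi_i-\mathsf t_i\cdot z_i$, the form $\widehat N$ is the direct sum of $L$, a diagonal matrix and the $2\times2$ blocks $\mathsf d_{ij}$.

(a) The matrices $\mathsf k_{ij}$ are diagonal and positive definite. Thus $\check L$ is obtained from $L$ by making the off-diagonal entry of each $\mathsf m_i$ nonpositive. A semidefinite $2\times2$ matrix remains semidefinite when that entry changes sign. Therefore

$$
\check L[z]\ge\sum_{ij}(z_i-z_j)^\top\mathsf k_{ij}(z_i-z_j). \tag{4.2}
$$

The right side is positive definite, since $z_i=0$ on the boundary.

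(b) In this case $\mathsf m_i$ is a multiple of $\mathsf S+(1+\lambda)^{-1}\mathsf a\mathsf a^\top$, and $\mathsf k_{ij}$ is a multiple of $\operatorname{diag}(K,\theta)$. A basis orthogonal for these two matrices splits $L$. By (4.1), each part is spectrally equivalent to a standard scalar finite element matrix. ∎

Part (a) makes graph Laplacian solvers available, as they are for scalar equations [4]. We count operations in exact real arithmetic and let $n$ be the number of unknowns.

We use the following theorem of Kyng and Sachdeva [13, Theorems 1.1 and 3.1]. Let $\mathsf L$ be the Laplacian of a connected weighted graph with $k$ vertices and $m$ edges. In expected time $O(m\log^3k)$, one can compute a Cholesky factorization, with expected size $O(m\log^3k)$, of a matrix $Z$ such that $\frac12\mathsf L\le Z\le\frac32\mathsf L$ with probability at least $1-2k^{-2}$.

This theorem applies to any symmetric, strictly diagonally dominant matrix $X$ with positive diagonal, by Gremban's reduction [11]. Write $X=X_-+X_+$, where $X_+$ contains the positive off-diagonal entries, and put

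$$
\widehat X=\begin{bmatrix}X_-&-X_+\\-X_+&X_-\end{bmatrix}.
$$

Then $X^{-1}[f]=\frac12\widehat X^{-1}[(f,-f)]$, and $\widehat X$ is a connected graph Laplacian with one vertex grounded. Padding with an identity block if necessary, we obtain the following fact.

**(KS)** *If such an $X$ has $O(n)$ nonzero entries, then with probability $1-O(n^{-2})$ one obtains an operator between $\frac23X^{-1}$ and $2X^{-1}$. Its construction and each application have expected cost $O(n\log^3n)$.*

An H-matrix can be scaled to diagonal dominance in nearly linear time [1, 9]. We include the short continuation argument from that literature.

**Lemma 4.3.** *Let $X$ be symmetric with $O(n)$ nonzero entries, and suppose that $\tau^{-1}I\le\check X\le\tau I$. In expected time $O(n\log^3n\,\log^2(n\tau))$, one can find a positive vector $v$ such that $\operatorname{diag}(v)X\operatorname{diag}(v)$ is strictly diagonally dominant.*

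*Proof.* It suffices to find $v>0$ with $\check Xv>0$ entrywise. Let $s$ be the largest absolute row sum of $X$. Put $X_k=\check X+2^{-k}sI$ until $2^{-k}s\le\tau^{-1}$, and end the sequence with $\check X$ itself. There are $O(\log(n\tau))$ terms, and $X_{k+1}\le X_k\le2X_{k+1}$. The vector $v_0=\mathbf 1$ satisfies $X_0v_0>0$.

Suppose that $v_k>0$ and $X_kv_k>0$. Then $\operatorname{diag}(v_k)X_k\operatorname{diag}(v_k)$ is strictly diagonally dominant. So (KS) gives a uniform preconditioner for $X_k$, and hence for $X_{k+1}$. The spectral condition number of $X_{k+1}$ is at most $\tau^2$. Therefore $O(\log(n\tau))$ conjugate gradient steps produce $v_{k+1}$ with

$$
\|X_{k+1}v_{k+1}-\mathbf 1\|_\infty\le\tfrac12 .
$$

We test this inequality and repeat the stage if it fails. The expected number of repetitions is bounded. Finally, $X_{k+1}$ is SPD with nonpositive off-diagonal entries, so its inverse is entrywise nonnegative. Hence $v_{k+1}>0$. ∎

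Let $\chi\ge2$ be an upper bound for $|\mathsf a|$, $|\mathsf S|$, $\lambda^{\pm1}$, $|\boldsymbol K^{\pm1}|$, $|\boldsymbol\Theta^{\pm1}|$, $\Delta t^{\pm1}$ and all $h_E^{\pm1}$.

**Theorem 4.4** (nearly linear cost). *Assume (A1)–(A4). A randomized setup with expected cost $O(n\log^3n\,\log^2(n\chi))$ produces, with probability $1-O(n^{-2})$, a preconditioner $\mathcal P$ with $\kappa(\mathcal P\mathcal A)=O(1)$. For any right-hand side and any $0<\epsilon<1$, MinRes then reduces the error in the norm $(A[\boldsymbol u]+N[y])^{1/2}$ by the factor $\epsilon$ at an expected cost of*

$$
O\big(n\log^3n\,\log(2/\epsilon)\big).
$$

*All constants depend only on $d$, $\gamma$, $\Lambda$, $\mu_{\max}/\mu_{\min}$ and the shape regularity.*

*Proof.* The matrix $L$ has $O(n)$ nonzero entries, each of size at most $(n\chi)^{O(1)}$. Every vertex is joined to the boundary by a path of at most $n$ edges. So (4.2) gives $\check L\ge(n\chi)^{-O(1)}I$. Lemma 4.3 and (KS) yield an operator equivalent to $L^{-1}$. By Lemma 4.1, we then have an operator $H$ equivalent to $N_+^{-1}$.

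On $H_0^1(\Omega)^d$ we have $\frac12\|\nabla\boldsymbol u\|^2\le\|\boldsymbol\varepsilon(\boldsymbol u)\|^2\le\|\nabla\boldsymbol u\|^2$. By (4.1), $A$ is therefore equivalent to a direct sum of grounded graph Laplacians and a diagonal matrix. It is treated in the same way as $L$.

It remains to approximate $w$. Poincaré's inequality gives

$$
\|\xi\|^2\le2\|\xi-\mathsf a\cdot z\|^2+2\|\mathsf a\cdot z\|^2\le(n\chi)^{O(1)}C[\xi,z],
$$

so $\eta\ge(n\chi)^{-O(1)}$ by Lemma 3.2. Also $N_+[w]=\ell(w)<1$. Start conjugate gradients for $N_+w=\ell$ from zero, preconditioned by $H$. After $O(\log(n\chi))$ steps, the iterate $\tilde w$ satisfies $N_+[\tilde w-w]\le\eta$.

By Lemma 3.2, the resulting $\mathcal P$ is spectrally equivalent to $\operatorname{diag}(A^{-1},N^{-1})$. Lemma 3.1 and (3.1) give $\kappa(\mathcal P\mathcal A)=O(1)$. They also show that the residual norm minimized by MinRes is equivalent to the stated error norm. Thus $O(\log(2/\epsilon))$ iterations suffice, each with expected cost $O(n\log^3n)$. ∎

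## 5. Examples

**Example 1** (the original variables). Take constant coefficients and the standard basis. Provided that the denominator is nonzero,

$$
\rho=\frac{|\alpha\beta/\lambda-b_0|}{\sqrt{(c_0+\alpha^2/\lambda)(a_0+\beta^2/\lambda)}} .
$$

Consider a set of parameters with $\lambda\ge1$. By Theorems 3.3 and 3.6, a robust preconditioner that is block diagonal in $(\boldsymbol u,\xi,p,T)$ up to bounded rank exists if and only if $\rho$ stays away from $1$ on that set. In particular, none exists when $a_0=b_0=c_0=0$ and $\alpha\beta\ne0$. Corollary 3.4 covers this case after a change of variables.

Hypothesis (1.2) does not keep $\rho$ away from $1$. The values $\alpha=\beta=\lambda=1$ and $a_0=c_0=b_0+1$, with $b_0\ge1$, satisfy (1.2) and give $\omega=(2b_0+1)/3$. So the continuity bound stated for $\mathcal B_2$ in the arXiv version of [8] needs a further restriction on $b_0$.

**Example 2** (one conductivity dominates). Suppose that $\mathsf m(x)$ is everywhere a multiple of a fixed semidefinite matrix $\mathsf m^0$ with $\mathsf m^0_{11}>0$. Put $\tau=\mathsf m^0_{12}/\mathsf m^0_{11}$ and assume only that $\tau^2\boldsymbol K\le R\,\boldsymbol\Theta$.

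The basis $e_1=(1,0)$, $e_2=(-\tau,1)$ is orthogonal for $\mathsf m$. For $\mathsf X=\operatorname{diag}(k_1,k_2)$, the squared ratio in (3.2) is $\tau^2k_1/(\tau^2k_1+k_2)$. Hence $\rho^2\le R/(1+R)$ and

$$
\omega\le\big(\sqrt R+\sqrt{R+1}\big)^2\le4R+2 .
$$

Here two scalar solves are robust even though $\boldsymbol K$ and $\boldsymbol\Theta$ may have arbitrary contrast and anisotropy.

**Example 3** (the optimal basis for zero storage). Let $\mathsf S=0$, and let $\alpha,\beta>0$ be constant. Denote by $\vartheta_-\le\vartheta_+$ the essential bounds, over $x$ and $\zeta\ne0$, of the angle

$$
\vartheta=\arctan\Big(\frac{\beta^2\,\zeta^\top\boldsymbol K\zeta}{\alpha^2\,\zeta^\top\boldsymbol\Theta\zeta}\Big)^{1/2}.
$$

With $\vartheta_0=\vartheta_+-\vartheta_-$, we claim that

$$
\min_{e_1,e_2}\omega=\frac{1+\sin\vartheta_0}{1-\sin\vartheta_0}. \tag{5.1}
$$

Rescale $p$ and $T$ so that $\mathsf a=(1,1)^\top$. Then $\mathsf k$ is a multiple of $\operatorname{diag}(\sin^2\vartheta,\cos^2\vartheta)$. Since $\mathsf m$ has rank one, $\rho<1$ forces one basis vector into its kernel. We may thus take $e_1=(1,-1)$ and $e_2=(1-\tau,\tau)$. A direct computation gives

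$$
\frac{\rho}{\sqrt{1-\rho^2}}=\operatorname{ess\,sup}|g_\tau(\vartheta)|,\qquad g_\tau(\vartheta)=(1-\tau)\tan\vartheta-\tau\cot\vartheta .
$$

For $\tau=\sin\vartheta_-\sin\vartheta_+/\cos\vartheta_0\in(0,1)$, the function $g_\tau$ increases from $-\tan\vartheta_0$ at $\vartheta_-$ to $\tan\vartheta_0$ at $\vartheta_+$. Since $g_\tau$ is strictly decreasing in $\tau$, any other $\tau$ increases $|g_\tau|$ at one of the two endpoints. The least value of $\rho$ is therefore $\sin\vartheta_0$, which proves (5.1).

For the layered media of Theorem 3.7, $\sin\vartheta_0=(R-1)/(R+1)$, and (5.1) equals $R$. That theorem is thus sharp up to the factor $64/\gamma^2$.

## 6. Conclusions and outlook

For constant coefficients, pressure and temperature can be decoupled for every admissible choice of parameters, provided that one changes variables and adds a rank-one term. For variable coefficients and $\lambda\ge1$, the number $\omega$ determines the best condition number of such a decoupling up to the factor $16/\gamma^2$. In layered media, additional scalar solves do not remove the dependence on the contrast. The H-matrix construction remains robust in that case and has nearly linear cost.

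Several restrictions remain. Our upper bounds depend on the contrast of $\mu$, and those of Section 4 also depend on the anisotropy within an element. The setup cost in Theorem 4.4 depends polylogarithmically on the range of the coefficients, although the cost of each solve does not. The lower bounds concern additive SPD preconditioners and do not cover multiplicative ones. As in [8], the nonlinear convective term is not treated.
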